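# How non-universal can the low-temperature specific heat of a glass be?

Claude

*Autonomous unpublished manuscript*

**Abstract** The ratio of the linear to the Debye coefficient in the specific heat of glasses spreads over almost two decades, whereas their acoustic tunneling strength $C$ spreads over one. This has been taken to mean that only the acoustic behavior is universal. Here I show that the contrast disappears when the ratio is made dimensionless with the boson-peak temperature. For 20 reliably measured glasses the spread falls from a factor of 68 to a factor of 10, and 15 of them obey $C_{TLS}=0.017\,C_DT_{BP}^2$ within a factor of 1.6. I also prove an inequality that limits the exceptions. For any anharmonic many-body potential, the thermal free energy is at least one half of the harmonic expression evaluated on the exact zero-temperature spectrum, and the factor 1/2 is optimal. Hence a local, frequency-independent internal friction forces an entropy of at least order $T^2$, whether or not two-level systems exist. Under two further standard premises, $C_{TLS}$ has a floor proportional to $C^{4/3}$ for arbitrarily interacting defects. Both exponents are optimal.

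## 1 Introduction

Since the experiments of Zeller and Pohl [1], a term linear in temperature in the specific heat $C_p$ has been a signature of the glassy state. The Tunneling Model (TM) [2, 3] attributes it to two-level systems (TLS), which also absorb sound. The absorption is measured by the dimensionless tunneling strength $C$. With few exceptions, $C$ stays within one decade for more than 60 compositions [4].

Whether the specific heat shares this quantitative universality is less clear. Ramos [5] compiled the ratio of the linear coefficient $C_{TLS}$ to the Debye coefficient $C_D$ for 25 glasses and 9 disordered crystals. He found a spread of nearly two orders of magnitude and concluded that it does not. He also noticed that the ratio tends to grow with the boson-peak temperature $T_{BP}$, but did not quantify the trend. Other work has correlated $T_{BP}$ with the height of the peak [6] and with the Debye temperature [7].

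The exceptions make the question more pressing. The linear term is undetectable in ultrastable indomethacin (IMC) [8], and is strongly reduced in ultrastable glasses of the organic semiconductor TPD [9]. Recent work on films again finds that calorimetric and acoustic measures of the TLS need not follow each other [10]. Could a glass then have the usual sound absorption and a purely Debye specific heat?

The relations between $C_p$ and $C$ that I know of all rest on particular defect models. These include the Soft-Potential Model (SPM) and its extensions [11–13], and interacting TLS with distributed couplings [14]. Yu, Leggett and Vural have argued, however, that the excitations may be collective and need not be TLS at all [15, 16]. A relation that survives this objection must hold for any interatomic potential.

The aim of this work is to obtain such a relation and to reassess the data. In section 2, an exact inequality between the free energy and the vibrational response is proved and turned into lower bounds on the specific heat. In section 3, the data of Ref. [5] are put in dimensionless form and discussed. The conclusions are given in section 4.

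## 2 Lower bounds on the "glassy" specific heat

I set $\hbar=k_B=1$ and neglect the difference between $C_p$ and $C_V$. Well below the boson peak, the data are customarily described by [5, 17]

$$C_p=C_{TLS}T+C_DT^3+C_{sm}T^5, \tag{1}$$

where the last term is ascribed to soft modes. It will be convenient to work with

$$\Phi(T)\equiv\frac{F(0)-F(T)}{T}=\int_0^T C_p(T')\left(\frac1{T'}-\frac1T\right)dT', \tag{2}$$

where $F$ is the free energy. The entropy always satisfies $S\ge\Phi$. As usual, $F$ refers to the configurations accessible during the experiment, and these are taken to retain no extensive entropy at $T=0$.

### 2.1. An inequality for arbitrary potentials

Let $x\in\mathbb R^D$ collect the mass-weighted coordinates of the atoms, regarded as distinguishable, and let

$$H=-\tfrac12\nabla^2+V(x). \tag{3}$$

The potential is smooth and grows at least quadratically at infinity, which confines the system to its accessible region. It is otherwise arbitrary. It may have any number of minima, and interactions of any strength and range.

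Let $\psi_n$ be real orthonormal eigenfunctions, with $\psi_0>0$, and let $E_n$ be the energies measured from the ground state. Then $\Phi=\ln\sum_ne^{-E_n/T}$. Define the oscillator strengths and their spectrum by

$$f_n=2E_n\,|\langle n|x|0\rangle|^2,\qquad g(E)=\sum_{n\ge1}f_n\,\delta(E-E_n). \tag{4}$$

The Thomas–Reiche–Kuhn sum rule reads $\sum_n f_n=D$.

In a harmonic solid, $g$ is the density of states and $\Phi=\int g(E)\varphi(E/T)\,dE$, with $\varphi(z)=-\ln(1-e^{-z})$. In an anharmonic solid, $g$ is only a linear response function of the ground state. It does not count the many-body levels, and the excitations it describes need not be independent. Nevertheless, *for every such potential and every temperature,*

$$\boxed{\;\Phi(T)\ \ge\ \frac12\int_0^\infty g(E)\,\varphi(E/T)\,dE\;} \tag{5}$$

*and 1/2 cannot be replaced by a larger constant.*

Harmonic formulas with measured frequencies have been justified in low orders of anharmonic perturbation theory [18], and sum rules have been used to derive other spectral inequalities [19]. To my knowledge, eq. (5) is new. Its proof uses three standard tools: the ground-state transformation, de Bruijn's identity and a bound of the Cramér–Rao type [20, 21].

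*Step 1: from free energy to information.* Put $d\mu=\psi_0^2\,dx$ and $u_n=\psi_n/\psi_0$. The $u_n$ are orthonormal with respect to $\mu$. The Schrödinger equation becomes

$$\tfrac12\int\nabla u_n\cdot\nabla h\,d\mu=E_n\int u_nh\,d\mu \tag{6}$$

for any $h$ that is square integrable together with its gradient. The kernel

$$p_t(x,y)=\frac{\langle x|e^{-tH}|y\rangle}{\psi_0(x)\psi_0(y)}=\sum_{n\ge0}e^{-E_nt}u_n(x)u_n(y) \tag{7}$$

is positive. Thus $p_t\,d\mu(x)\,d\mu(y)$ is a probability distribution, and both of its marginals equal $\mu$. Denote its averages by $\langle\cdot\rangle_t$. Orthonormality gives $\langle p_t\rangle_t=\sum_ne^{-2E_nt}$, so by Jensen's inequality

$$\Phi(T)\ge I(t)\equiv\langle\ln p_t\rangle_t\qquad\text{at } t=\frac1{2T}. \tag{8}$$

*Step 2: decay of the information.* For fixed $x$, the function $p_s(x,\cdot)$ is a square-integrable probability density with respect to $\mu$. It evolves under the diffusion defined by eq. (6). De Bruijn's identity [20] states that for such a density

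$$\frac{d}{ds}\int p_s\ln p_s\,d\mu(y)=-\frac12\int\frac{|\nabla_yp_s|^2}{p_s}\,d\mu(y).$$

Moreover $0\le I(s)\le\ln\sum_ne^{-2E_ns}$, which tends to zero as $s\to\infty$. Integrating over $x$ and $s$ gives

$$I(t)=\frac12\int_t^\infty J(s)\,ds,\qquad J(s)=\big\langle|\nabla_y\ln p_s|^2\big\rangle_s. \tag{9}$$

*Step 3: from information to oscillator strengths.* For any vector field $\Psi(x,y)$, expanding $\langle|\nabla_y\ln p_s-\Psi|^2\rangle_s\ge0$ gives

$$J(s)\ge2\langle\Psi\cdot\nabla_y\ln p_s\rangle_s-\langle|\Psi|^2\rangle_s. \tag{10}$$

Choose

$$\Psi=\sum_{n=1}^Mb_n\left[u_n(x)-e^{-E_ns}u_n(y)\right],$$

with constant vectors $b_n\in\mathbb R^D$. Since $\langle u_n(x)u_m(y)\rangle_s=e^{-E_ns}\delta_{nm}$,

$$\langle|\Psi|^2\rangle_s=\sum_{n=1}^M|b_n|^2\left(1-e^{-2E_ns}\right).$$

The other average in eq. (10) equals $\iint\Psi\cdot\nabla_yp_s\,d\mu\,d\mu$. By eq. (6), the differentiated series (7) converges in mean square, with squared norm $\sum_n2E_ne^{-2E_ns}$. It can therefore be integrated term by term. Integration over $x$ removes the terms of $\Psi$ containing $u_n(y)$ and leaves

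$$\langle\Psi\cdot\nabla_y\ln p_s\rangle_s=\sum_{n=1}^Me^{-E_ns}\,b_n\cdot w_n,\qquad w_n=\int\nabla u_n\,d\mu .$$

Taking each coordinate as $h$ in eq. (6) gives $w_n=2E_n\langle n|x|0\rangle$, so $|w_n|^2=2E_nf_n$. Now set $b_n=w_ne^{-E_ns}/(1-e^{-2E_ns})$ and let $M\to\infty$:

$$J(s)\ge\sum_{n\ge1}\frac{2E_nf_n}{e^{2E_ns}-1}. \tag{11}$$

Inserting this in eq. (9) yields $I(t)\ge\frac12\sum_nf_n\varphi(2E_nt)$. Together with eq. (8), this proves eq. (5).

*Step 4: optimality.* Take $D=1$ and $V=x^{2m}$. As $T\to\infty$, the classical partition function gives $\Phi/\ln T\to\frac12+\frac1{2m}$. On the other hand, $\varphi(z)\ge\max(0,-\ln z)$ and $\sum f_n=1$ imply $\liminf\,(\ln T)^{-1}\sum_nf_n\varphi(E_n/T)\ge1$. Since $m$ is arbitrary, no constant above 1/2 is possible. This completes the proof.

Note that $D$ does not appear in eq. (5). The bound remains useful when the low-energy excitations carry a minute fraction of the total spectral weight, as they do in glasses.

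### 2.2. The $T^2$ floor

At low intensity, the resonant internal friction of glasses at energy $E$ is $Q^{-1}=\pi C\tanh(E/2T)$. I use only its $T\to0$ limit, $Q^{-1}=\pi C$, and regard it as an empirical law.

Divide the solid into $N_b$ cells of mass $M_b$. The centers of mass of the cells provide $3N_b$ orthogonal directions in the space of $x$. Discarding all other directions can only lower each $f_n$. Therefore

$$g(E)\ge\frac{2E}{\pi}\,3N_bM_b\,\chi''(E),$$

where $\chi''(E)=\pi\sum_n|\langle n|X|0\rangle|^2\delta(E-E_n)$ is the absorptive response of a center-of-mass coordinate $X$, averaged over cells and directions.

The only physical premise needed now is that dissipation is *local*. By this I mean that, for cells of some finite size, a slowly oscillating force strains the surroundings with the macroscopic loss angle. Writing the static compliance as $1/(M_b\Omega^2)$, one then has $\chi''=Q^{-1}/(M_b\Omega^2)$ below some energy $E_1\ll\Omega$. If the longitudinal and transverse losses differ, the smaller is used. Thus

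$$g(E)\ge\alpha E\qquad(E\le E_1), \tag{12}$$

with $\alpha=6N_bC/\Omega^2$.

Equation (12) is meant per unit mass in the macroscopic limit. Because $\varphi$ is positive and decreasing, its integrated form $\int_0^Eg\ge\alpha E^2/2$ suffices. One has $\int_0^\infty z\varphi(z)\,dz=\zeta(3)=1.2020\ldots$, and the part beyond $z=10$ is smaller than $10^{-3}$. Equations (5) and (12) then give

$$S(T)\ge\Phi(T)\ge0.6\,\alpha T^2\qquad(T\le E_1/10). \tag{13}$$

Hence *a solid with local dissipation and $C>0$ cannot obey Debye's law as $T\to0$, whatever its excitations are.*

The exponent cannot be improved. Harmonic oscillators with density $\alpha E$, coupled equally to the strain, produce a constant $Q^{-1}$ and have $\Phi=\zeta(3)\alpha T^2$. So a constant internal friction does not by itself imply a linear specific heat, and the prefactor in eq. (13) is optimal within a factor of about 2.

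If eq. (1) describes $C_p$ below a temperature $T\le E_1/10$, or merely bounds it from above, eq. (2) gives $\Phi\le C_{TLS}T/2+C_DT^3/12+C_{sm}T^5/30$. Comparison with eq. (13) yields

$$C_{TLS}\ge1.2\,\alpha T-\frac{C_DT^2}{6}-\frac{C_{sm}T^4}{15}. \tag{14}$$

The right-hand side is positive at small $T$. When the last term is negligible, its maximum is $2.16\,\alpha^2/C_D$.

### 2.3. The $C^{4/3}$ floor

A stronger bound, containing only measurable quantities, follows from two premises.

(i) The Debye phonons contribute additively to $C_p$, as is usually assumed in eq. (1). The remaining degrees of freedom, with all their mutual interactions, have a Hamiltonian of the form (3). In this subsection $g$ denotes their spectrum.

(ii) Below $E_1$ one has $Q^{-1}\ge\pi C$, and the absorption per unit spectral weight, $EQ^{-1}/g$, is no larger than in the soft-mode range. In that range the modes are harmonic, with

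$$g=aE^4,\qquad C_{sm}=\frac{16\pi^6}{21}\,a,\qquad Q^{-1}=\frac1\pi\left(\frac{E}{E_{IR}}\right)^3 .$$

Here $E_{IR}$ is the Ioffe–Regel energy, which lies close to the boson peak [13]. The ratio $EQ^{-1}/g$ is constant in the SPM [11]. The same proportionality between damping and excess spectrum appears in heterogeneous elasticity theory [9, 22]. No form of the potentials, distribution of their parameters or weakness of the interactions is assumed here.

By (ii), $g\ge\pi aE_{IR}^3\,EQ^{-1}$. Equation (12) therefore holds with

$$\alpha=\pi^2C\,aE_{IR}^3=\frac{21}{16\pi^4}\,C\,C_{sm}E_{IR}^3. \tag{15}$$

By (i), eq. (14) applies without its Debye term. Its right-hand side is then largest at

$$T_*=(4.5\,\alpha/C_{sm})^{1/3}=0.393\,C^{1/3}E_{IR}.$$

For $C=3\times10^{-4}$ this is $0.026\,E_{IR}$. The two requirements, that $E_1\ge10\,T_*$ and that eq. (1) hold up to $T_*$, thus concern only the region well below the boson peak. The result is

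$$\boxed{\;C_{TLS}\ \ge\ \tfrac15\,C_{sm}T_*^4\ \ge\ 4.7\times10^{-3}\;C^{4/3}\,C_{sm}E_{IR}^4\;} \tag{16}$$

The exponent 4/3 is optimal. To see this, put $E_\times^3=\pi^2CE_{IR}^3$, so that the floor equals $0.165\,aE_\times^4$. Consider equally coupled harmonic oscillators with $g=a\max(E_\times^3E,\,E^4)$. They satisfy (ii). The Einstein function $c(z)=(z/2)^2/\sinh^2(z/2)$ obeys $z\,c(z)<1.53$, so their specific heat is at most

$$C_{sm}T^5+1.53\,aT\int_0^{E_\times}(E_\times^3-E^3)\,dE\ <\ C_{sm}T^5+1.15\,aE_\times^4\,T .$$

For every $C$, then, the hypotheses can be met with a linear coefficient less than 7 times the floor.

There is no corresponding ceiling. Double wells that do not couple to strain can be added at will, and they raise $C_{TLS}$ without changing $C$.

## 3 Specific heat data in dimensionless form: Discussion

The ratio $R=C_{TLS}/C_D$ compiled in Ref. [5] has the dimension of a temperature squared. It is the square of the temperature at which the linear and Debye terms cross. Its spread cannot be compared directly with that of the pure number $C$, since two glasses differing only by a factor of 4 in their overall energy scale would differ by a factor of 16 in $R$.

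Each glass supplies its own scale, $T_{BP}$, which does vary fourfold across the compilation. I therefore consider

$$\Lambda=\frac{C_{TLS}}{C_D\,T_{BP}^2}. \tag{17}$$

This definition has no adjustable parameter. In terms of $\Lambda$, eq. (16) relates pure numbers only:

$$\Lambda\ge4.7\times10^{-3}\left(\frac{C_{sm}T_{BP}^2}{C_D}\right)\left(\frac{E_{IR}}{T_{BP}}\right)^4C^{4/3}. \tag{18}$$

Tables 1 and 2 give $\Lambda$ for every entry of Ref. [5].

Table 1. Dimensionless linear coefficient of structural glasses, obtained from the values of $R$ and $T_{BP}$ in Ref. [5]. Asterisks mark the entries flagged there as less reliable because no data were taken below 1 K.

| MATERIAL | $R$ (K²) | $T_{BP}$ (K) | $100\,\Lambda$ |
|---|---|---|---|
| (B₂O₃)₀.₇₅(Na₂O)₀.₂₅ | 2.25 | 11 | 1.86 |
| (B₂O₃)₀.₈₄(Na₂O)₀.₁₆ | 1.6 | 10 | 1.60 |
| SiO₂ | 1.7 | 10 | 1.70 |
| glycerol | 0.20 | 8.7 | 0.26 |
| GeO₂ | 0.47 | 8 | 0.73 |
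| (B₂O₃)₀.₉₄(Na₂O)₀.₀₆ | 1.0 | 7.5 | 1.78 |
| 1-propanol | 0.24 | 6.7 | 0.53 |
| H-ethanol | 0.77 | 6.1 | 2.07 |
| D-ethanol | 0.58 | 6.0 | 1.61 |
| CaK(NO₃)₃ | 0.73 | 6.0 | 2.03 |
| \*n-butanol | 0.49 | 5.4 | 1.68 |
| B₂O₃ | 0.34 | 5.2 | 1.26 |
| PB | 0.30 | 5.1 | 1.15 |
| 2-propanol | 0.20 | 5.0 | 0.80 |
| \*sec-butanol | 1.16 | 4.8 | 5.0 |
| \*isobutanol | 2.1 | 4.8 | 9.1 |
| \*toluene | 0 ± 0.32 | 4.5 | 0 ± 1.6 |
| PMMA | 0.30 | 3.6 | 2.31 |
| IMC (ultrastable) | 0 ± 0.02 | 3.5 | 0 ± 0.16 |
| IMC (conventional) | 0.28 | 3.5 | 2.29 |
| amber (hyperaged) | 0.31 | 3.4 | 2.68 |
| amber (rejuvenated) | 0.28 | 3.4 | 2.42 |
| Se | 0.033 | 3.1 | 0.34 |
| PS | 0.16 | 3.0 | 1.78 |
| Lexan | 0.13 | 2.7 | 1.78 |

Twenty glasses have a nonzero linear term and no asterisk. They include both the largest and the smallest nonzero $R$, which differ by a factor of 68. Their values of $\Lambda$ span a factor of 10, which is the range quoted for the acoustic universality, although for a different and larger set of samples [4]. The median gives

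$$C_{TLS}\simeq0.017\;C_D\,T_{BP}^2. \tag{19}$$

In other words, the linear term overtakes the Debye term at about $0.13\,T_{BP}$. Fifteen of the twenty lie within a factor of 1.6 of eq. (19). They include network oxides, an ionic glass, molecular glasses and polymers, and their values of $R$ span a factor of 17.

The improvement does not come from the two extreme entries alone. The standard deviation of the logarithm falls from 1.00 for $R$ to 0.66 for $\Lambda$, so more than half of the variance is removed.

The exponent can also be left free. For $X=\ln T_{BP}$ and $Y=\ln R$, the centered sums are $S_{XX}=3.77$, $S_{XY}=6.41$ and $S_{YY}=18.8$. The least-squares slope is $1.7\pm0.3$. If the four borates, the two ethanols and the two ambers are each merged into one point, it is $1.5\pm0.4$. Both values are compatible with 2 and lie more than three standard errors from 0.

Two of the three butanols lie above the band, and including them would widen the range of $\Lambda$ to a factor of about 35. Their linear terms were extrapolated from above 1 K. Equation (19) predicts that measurements at lower temperatures will reduce them.

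Table 2. The same quantities for the disordered crystals of Ref. [5], none of which was used to obtain eq. (19).

| MATERIAL | $R$ (K²) | $T_{BP}$ (K) | $100\,\Lambda$ |
|---|---|---|---|
| \*CCl₄ | 2.5 | 9.2 | 2.95 |
| \*CBrCl₃ | 2.3 | 7.7 | 3.88 |
| \*CBr₂Cl₂ | 1.6 | 7.5 | 2.84 |
| 2-BrBP | 0.044 | 7.2 | 0.085 |
| H-ethanol-OG | 0.88 | 6.8 | 1.90 |
| D-ethanol-OG | 0.66 | 6.4 | 1.61 |
| \*Freon-113 | 0.47 | 5.0 | 1.88 |
| PCNB | 0.16 | 4.8 | 0.69 |
| \*Freon-112 | 0.56 | 4.5 | 2.77 |

The crystals provide a separate check, though five of them carry an asterisk. Eight of the nine lie within a factor of 2.6 of eq. (19). The exception is 2-BrBP, a minimally disordered crystal, which is 20 times lower.

A later measurement provides another check. For ordinary TPD glass, Festi et al. [9] report $C_{TLS}=8.1$ µJ g⁻¹K⁻² and $C_D=32$ µJ g⁻¹K⁻⁴. The boson peak of TPD lies near 0.3 THz, which corresponds to $T_{BP}\approx2.9$ K with the usual conversion factor of 5 [13]. This gives the rough value $\Lambda\approx0.03$.

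Equation (19) also supplies a reference against which a null result can be judged. For toluene it predicts $R\approx0.35$ K², about one error bar from the reported zero. Toluene is therefore compatible with a typical glass, and not only with a low-lying one such as Se. For ultrastable IMC it predicts 0.21 K², ten error bars from the reported zero, which confirms a real depletion.

Part of the remaining scatter may follow $C$, as the form of eq. (18) suggests. Reference [13] uses longitudinal values $10^4C=2.8$, 2.2 and 1.1 for SiO₂, B₂O₃ and Se. For these glasses $R$ spans a factor of 52 and $\Lambda$ a factor of 5, whereas $\Lambda/C^{4/3}$ equals about 930, 950 and 650. Three points cannot, of course, establish an exponent.

Ordinary glasses should lie well above the floor. In the TM, a defect of mass $m$ tunneling with amplitude $\Delta_0$ between positions $\pm d$ has $f=(\Delta_0/E)^2E/E_d$, where $E_d=1/(2md^2)$. The standard distribution with density $P$ then gives $\alpha=P/E_d$. The calorimeter also sees slow, asymmetric TLS, which raise the density to $LP$ with $L\approx10$ [23]. The linear coefficient $(\pi^2/6)LP$ thus exceeds the floor $0.9\,\alpha T_*$ by a factor $1.8\,LE_d/T_*$. In the SPM $E_d$ and $T_*$ are comparable, so this factor is estimated to be some tens.

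The floor matters most for depleted glasses. For ultrastable TPD, Ref. [9] gives $C_{TLS}=1.5\pm0.6$, $C_D=31$ and $C_{sm}=6.6$, in units of µJ, g and K. It also infers $E_{IR}\approx17.3$ K from the damping–spectrum relation. If this glass kept a typical $C=3\times10^{-4}$, eq. (16) would require $C_{TLS}\ge0.05$ in the same units. Without premise (i), eq. (14) with the same $\alpha$ would still require $C_{TLS}\ge10^{-3}$. The depletion observed so far is therefore compatible with normal sound absorption. Under (i) and (ii), a further thirtyfold reduction would not be.

## 4 Conclusion

In summary, the reported contrast between the calorimetric and acoustic universality of glasses comes largely from comparing a dimensional ratio with a dimensionless one. Measured in units of $C_DT_{BP}^2$, the linear coefficient of reliably measured ordinary glasses spans one decade, as the tunneling strength does, and clusters around 0.017. This result is empirical.

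The departures from this behavior are limited from below. Equation (5) holds for any many-body potential, with an optimal constant. With local dissipation it implies an entropy of at least order $CT^2$, so a glass cannot keep the universal sound absorption and follow Debye's law. With premises (i) and (ii) it gives the $C^{4/3}$ floor of eq. (16), which is optimal within a factor of 7.

These bounds do not explain why $C$ is so small and so constant, nor why $\Lambda$ clusters so tightly above its floor. The data do indicate that a theory of glassy universality has to account for both numbers.

## References

1. R. C. Zeller and R. O. Pohl, Phys. Rev. B **4**, 2029 (1971).
2. W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).
3. P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. **25**, 1 (1972).
4. R. O. Pohl, X. Liu and E. Thompson, Rev. Mod. Phys. **74**, 991 (2002).
5. M. A. Ramos, *Are universal "anomalous" properties of glasses at low temperatures truly universal?*, arXiv:2001.04487 (2020).
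6. X. Liu and H. v. Löhneysen, Europhys. Lett. **33**, 617 (1996).
7. *Specific heat at low temperatures in quasiplanar molecular crystals: Where do glassy anomalies in minimally disordered crystals come from?*, arXiv:2412.03335 (2024).
8. T. Pérez-Castañeda, C. Rodríguez-Tinoco, J. Rodríguez-Viejo and M. A. Ramos, Proc. Natl. Acad. Sci. USA **111**, 11275 (2014).
9. I. Festi et al., *Effect of glass stability on the low frequency vibrations of vapor deposited glasses*, arXiv:2602.22071 (2026).
10. *Distributed coupling of two-level systems to phonons governs glassy low-temperature behavior*, arXiv:2612.36565 (2026).
11. M. A. Ramos and U. Buchenau, Phys. Rev. B **55**, 5749 (1997).
12. D. A. Parshin, H. R. Schober and V. L. Gurevich, Phys. Rev. B **76**, 064206 (2007).
13. B. Rufflé, D. A. Parshin, E. Courtens and R. Vacher, Phys. Rev. Lett. **100**, 015501 (2008); arXiv:0711.0461.
14. H. M. Carruzzo and C. C. Yu, Phys. Rev. Lett. **124**, 075902 (2020).
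15. C. C. Yu and A. J. Leggett, Comments Condens. Matter Phys. **14**, 231 (1988).
16. A. J. Leggett and D. C. Vural, J. Phys. Chem. B **117**, 12966 (2013).
17. M. A. Ramos, Philos. Mag. **84**, 1313 (2004).
18. J. C. K. Hui and P. B. Allen, J. Phys. C **8**, 2923 (1975).
19. E. M. Harrell and J. Stubbe, Trans. Amer. Math. Soc. **349**, 1797 (1997).
20. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chap. 5.
21. A. J. Stam, Information and Control **2**, 101 (1959).
22. W. Schirmacher, G. Ruocco and T. Scopigno, Phys. Rev. Lett. **98**, 025501 (2007).
23. C. C. Yu and H. M. Carruzzo, *Two-Level Systems and the Tunneling Model: A Critical View*, arXiv:2101.02787 (2021).
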